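\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{On the transcendence of limit $F$-signatures}
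\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Gorenstein canonical singularities over $\QQ$ whose $F$-signatures modulo $p$ converge, as $p\to\infty$, to a transcendental number. We then show that a limit $F$-signature function need not be piecewise polynomial, even for an ideal of a polynomial ring in four variables. In both cases we express the limit as an integral of volumes of divisors on blowups of toric surfaces at a general point, and we use one such blowup with infinitely many negative curves.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$F$-signature} $s(R)$ of a local ring of characteristic $p>0$ is the asymptotic proportion of free summands in the Frobenius pushforwards of $R$ \cite{HL,Tucker}. Blickle, Schwede and Tucker extended it to pairs \cite{BST1,BST2}, so that each element $f$ has an \emph{$F$-signature function} $t\mapsto s(R,f^t)$, and similarly each ideal. For a regular ring this function first vanishes at the $F$-pure threshold. Canton, Hern\'andez, Schwede and Witt \cite{CHSW} studied its behavior at that point, and related it to the comparison between the $F$-pure threshold and the log canonical threshold.

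The $F$-pure thresholds of the reductions of an integer polynomial depend delicately on $p$, but they converge to the log canonical threshold \cite{HY}, which is a rational number. One would like an equally simple limit for the whole function; see \cite[Section 4]{BST2}, and in particular Question 4.8 there on piecewise polynomiality. The limit function exists and is piecewise polynomial for products of distinct linear forms in two variables \cite{Canton}, for diagonal hypersurfaces \cite{CSTZ}, and for the two-variable binomial hypersurfaces of \cite{BCPT}. Every limit $F$-signature that we know to have been computed is rational.

There is also recent evidence tying the limit $F$-signature to the normalized volume. The $F$-signatures of the reductions of a klt singularity stay bounded away from zero \cite{AA,TT}, as Carvajal-Rojas, Schwede and Tucker had asked \cite[Question 5.9]{CRST}; see also \cite{LP}. Moreover, the closely related Frobenius volumes converge to the normalized volume \cite{TT}, which is an algebraic number by \cite{XZ,DS}. Our first result shows that the limit $F$-signature is an invariant of a different kind. Throughout, $R_p$ denotes $R/pR$, and invariants of graded rings are taken at the homogeneous maximal ideal.

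\begin{theoremA}[Theorem \ref{thm.transcendental}]
There is a finitely generated positively graded $\ZZ$-algebra $R$ such that $\Spec(R\otimes\CC)$ is a seven-dimensional variety with Gorenstein canonical singularities, and such that $\lim_{p\to\infty}s(R_p)$ exists and is transcendental.
\end{theoremA}

In particular, the limit $F$-signature of a canonical singularity cannot in general be obtained by algebraic operations from its normalized volume, or from finitely many discrepancies and intersection numbers. Our second result concerns the shape of the limit function. By \emph{piecewise polynomial} we mean with real coefficients and finitely many pieces.

\begin{theoremB}[Theorems \ref{thm.ideal} and \ref{thm.principal}]
In each of the following settings, there is an example where the functions $t\mapsto s(R_p,\fb^t)$ converge uniformly as $p\to\infty$, and the limit is not piecewise polynomial.
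\begin{enumerate}
\item $R$ is a polynomial ring in four variables over $\ZZ$, and $\fb$ is a homogeneous ideal.
\item $R$ is a Gorenstein normal toric ring over $\ZZ$, and $\fb$ is generated by one element.
\end{enumerate}
\end{theoremB}

Irregular behavior in a \emph{fixed} characteristic was already known. Brenner found irrational Hilbert--Kunz multiplicities using the positive cone of a K3 surface \cite{Brenner}, and Caminata gave explicit ones using abelian surfaces \cite{Caminata}. Cones over these surfaces have $F$-signature zero. In characteristic two, Truong \cite{Truong} obtained a transcendental $F$-signature and an $F$-signature function that is not piecewise polynomial. These results leave open the possibility that the $F$-signature becomes well behaved as $p\to\infty$, as it does for diagonal hypersurfaces.

Our examples are built from powers of $1+X+Y$. The Frobenius splitting pairing breaks into blocks, and we arrange that the kernel of each block is a space of Laurent polynomials with a prescribed Newton polygon and a prescribed multiplicity at $(1,1)$. This step is a form of the apolarity of Emsalem and Iarrobino \cite{EI}. The limit is then an integral of volumes on blown-up toric surfaces. We use one such surface that is covered by a rational elliptic surface. It has infinitely many Zariski chambers, and summing over them produces $\pi^2$. The use of curves of genus one to produce blown-up toric surfaces with non-polyhedral effective cones is due to Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}; see also \cite{LU,Khurmi}. Transcendental numbers were obtained by integrating volumes in \cite{KLM}.

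\begin{remark}
We prove that the limits exist only for our examples; their existence in general remains open. We also do not decide whether Theorem B holds for a principal ideal of a polynomial ring. The example for Theorem B(1) is explicit. For Theorem A we give an explicit family in which all but at most two members work, and for Theorem B(2) we give two pairs, at least one of which works.
\end{remark}

\section{A family of polygons}

For a finite set $S\subseteq\ZZ^2$ and an integer $m\ge0$, let $\kappa_p(S,m)$ be the dimension of the space of Laurent polynomials in $\FF_p[X^{\pm1},Y^{\pm1}]$ with exponents in $S$ and multiplicity greater than $m$ at $(1,1)$. This number is unchanged if $S$ is translated or replaced by $-S$. We write $|\Pi|$ for the area of a polygon $\Pi$, $\chi^v$ for the monomial with exponent $v$, and $x_+=\max\{x,0\}$.

\subsection{Two lemmas on multiplicities}

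Fix primitive vectors $n_j\in\ZZ^2$ that positively span $\RR^2$. For a real vector $c=(c_j)$, put $\Pi(c)=\{v:\langle n_j,v\rangle\le c_j\text{ for all }j\}$. Consider the complex toric surface with boundary curves $D_j$, where $\chi^v$ has a pole of order $\langle n_j,v\rangle$ along $D_j$. Let $Z$ be its blowup at $(1,1)$, with exceptional curve $E$. For real $m\ge0$, define
\[
\kappa(\Pi(c),m)=\tfrac12\vol_Z\Bigl(\sum c_jD_j-mE\Bigr).
\]
This function of $(c,m)$ is continuous and homogeneous of degree two \cite[Section 2.2.C]{Laz}. The next lemma shows that it depends only on the polygon and on $m$.

\begin{lemma}\label{lem.volume}
If $c^{(p)}/p\to c$ and $m_p/p\to m$ as $p\to\infty$, then
\[
\kappa_p\bigl(\Pi(c^{(p)})\cap\ZZ^2,m_p\bigr)/p^2\longrightarrow\kappa(\Pi(c),m).
\]
\end{lemma}

\begin{proof}
Pull back to a toric resolution of $Z$, which has a smooth projective model over $\ZZ$. If $D=\sum c_jD_j-mE$ has rational coefficients, then in every characteristic the sections of $\lfloor pD\rfloor$ are the Laurent polynomials with exponents in $p\Pi(c)$ and multiplicity at least $pm$ at $(1,1)$. By monotonicity in $(c,m)$ and continuity of the volume, it is enough to prove that $h^0_{\FF_p}(\lfloor pD\rfloor)/p^2\to\frac12\vol(D)$ for such $D$. Semicontinuity gives the lower bound.

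For the upper bound, fix $\varepsilon>0$ and an effective ample divisor $H$ defined over $\QQ$. Choose a rational $\eta\ge0$ such that $D'=D+\eta H$ is big and $\vol(D')<\vol(D)+\varepsilon$. Let $D'=P+N$ be the Zariski decomposition in characteristic zero. For $p\gg0$, the geometric components $N_i$ of $N$ reduce to distinct irreducible curves, with the same negative definite intersection matrix and with $P\cdot N_i=0$. Hence every effective $\QQ$-divisor numerically equivalent to $D'$ in characteristic $p$ contains $N$. It follows that
\[
h^0_{\FF_p}(\lfloor pD\rfloor)\le h^0_{\FF_p}(\lfloor pP\rfloor)\le h^0_{\FF_p}(\lfloor p(P+\eta' H)\rfloor)
\]
for any rational $\eta'>0$. The divisor $P+\eta'H$ is ample over a dense open subset of $\Spec\ZZ$. By relative Serre vanishing, the right side equals its value in characteristic zero for $p\gg0$. Thus the upper limit is at most $\frac12(P+\eta'H)^2$. Let $\eta'\to0$, and then $\varepsilon\to0$.
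\end{proof}

\begin{lemma}\label{lem.rank}
Let $m,\tau\ge0$ be integers with $m+\tau<p$. Let $T$ be a lattice translate of the triangle with vertices $(0,0),(m,0),(0,m)$. Let $g$ be a monomial times $(1+X+Y)^\tau$, and let $T_g$ be its Newton polygon. For a finite set $S\subseteq\ZZ^2$, the matrix
\[
\bigl(\text{constant term of }g\chi^{v+w}\bigr)_{v\in S,\ w\in T\cap\ZZ^2}
\]
has rank $\#S'-\kappa_p(S',m)$ over $\FF_p$, where $S'=S\cap-(T+T_g)$.
\end{lemma}

\begin{proof}
After translating $S$, we may assume that $T$ has the displayed vertices and that $g=(1+X+Y)^\tau$. Rows outside $S'$ vanish. For $v\in S'$ and $w\in T\cap\ZZ^2$, put $\hat v=(-v_1,-v_2,m+\tau+v_1+v_2)$ and $\hat w=(w_1,w_2,m-w_1-w_2)$, both in $\NN^3$. The $(v,w)$ entry is the multinomial coefficient $\tau!/(\hat v-\hat w)!$. This is the value at $(1,1,1)$ of $\tau!\,\partial^{\hat w}(x^{\hat v}/\hat v!)$, and all these factorials are units.

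So the relations among the rows in $S'$ correspond to the forms of degree $m+\tau$, with exponents among the $\hat v$, whose derivatives of order $m$ all vanish at $(1,1,1)$. Since $m+\tau<p$, Euler's identity shows that the derivatives of lower order vanish as well. These are exactly the forms of multiplicity greater than $m$ at $(1:1:1)$.
\end{proof}

\subsection{A surface with infinitely many negative curves}

\begin{setup}\label{setup.Q}
For real $\lambda$ and $\beta$, let
\[
Q(\lambda,\beta)=\{(a,b)\in\RR^2:\ 2a+|3b-2\beta|\le\lambda,\ \ -2a+|b|\le\lambda\}.
\]
Let $Z$ be the blown-up toric surface attached to the normals $(2,3)$, $(-2,1)$, $(-2,-1)$, $(2,-3)$, with boundary curves $D_1,\dots,D_4$ in this order. It has Picard number three. We write
\[
[\lambda,\beta,m]=\lambda(D_1+D_2+D_3+D_4)+2\beta(D_1-D_4)-mE,
\]
so that $\kappa(Q(\lambda,\beta),m)=\frac12\vol[\lambda,\beta,m]$ for $m\ge0$.
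\end{setup}

The products $D_1D_2$, $D_2D_3$, $D_3D_4$, $D_4D_1$ are $\frac18,\frac14,\frac18,\frac1{12}$. Using the two linear relations among the $D_i$, we find that
\[
[\lambda,\beta,m]\cdot[\lambda',\beta',m']=\lambda\lambda'-\tfrac13\beta\beta'-mm',
\]
and that $4D_1,\dots,4D_4$ have classes $[1,1,0]$, $[1,-3,0]$, $[1,3,0]$, $[1,-1,0]$. In particular, $[\lambda,\beta,0]$ is nef when $|\beta|\le\lambda$.

For $n\in\ZZ$, put $q_n=\lfloor3n^2/2\rfloor$, and let $h_n$ be $1$ for $n$ even and $2$ for $n$ odd. Set
\[
F=[1,0,1],\qquad C_n=[q_n,-3n,q_n-1].
\]
Then $C_0=E$, $C_1=4D_2$, $C_{-1}=4D_3$, and
\begin{equation}\label{eq.products}
F^2=0,\qquad F\cdot C_n=1,\qquad C_n\cdot C_j=\tfrac32(n-j)^2-\tfrac12(h_n+h_j).
\end{equation}
Thus $C_n^2=-h_n$ and $C_n\cdot C_{n+1}=0$.

\begin{proposition}\label{prop.curves}
In the context of Setup \ref{setup.Q}, every $C_n$ is a positive multiple of the class of an irreducible curve.
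\end{proposition}

\begin{proof}
The automorphism $Y\mapsto Y^{-1}$ of $Z$ sends $C_n$ to $C_{-n}$. As $C_0$ and $C_1$ have the stated property, it suffices to find an automorphism sending $C_n$ to $C_{2-n}$. By \eqref{eq.products}, this permutation is induced by an isometry fixing $F$ and $C_1$. These two classes span a nondegenerate plane, so no other nontrivial isometry fixes them. Since $D_3^2<0$, we only need an automorphism that fixes the class $F$, preserves the curve $D_2$, and moves the curve $D_3$.

Enlarge the character lattice to $\widetilde M=\ZZ^2+\ZZ(-\frac14,\frac12)$. The corresponding torus covers ours with group $G\cong\ZZ/4$. The vectors
\[
(2,3),\ (0,2),\ (-2,1),\ (-2,-1),\ (0,-2),\ (2,-3),\ (2,-1),\ (2,1)
\]
lie in the dual lattice, and any two consecutive ones form a basis of it. They define a smooth toric surface. Let $\widetilde Z$ be its blowup at the four points where $X=Y=1$. Write $\Theta_\pm$ and $\Theta'_\pm$ for the boundary curves attached to $(0,\pm2)$ and $(2,\pm1)$, and $\widetilde D_i$ for the other four. Then $Z$ is obtained from $\widetilde Z$ by contracting $\Theta_\pm$ and $\Theta'_\pm$ and dividing by $G$. The class $F$ pulls back to $-K_{\widetilde Z}$.

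The anticanonical polygon of this toric surface is $Q(1,0)$. Its vertices $(\pm\frac12,0)$ and $(-\frac14,\pm\frac12)$ are the exponents of the two sections
\[
s_0=\chi^{(-1/2,0)}(1-X),\qquad s_1=\chi^{(-1/4,-1/2)}(1-Y).
\]
Each section is supported on a diagonal of the polygon, so they have no common zero on the boundary. In the torus their zero loci meet transversally at the four points above. Hence they define a genus one fibration $\widetilde Z\to\mathbb P^1$ with fiber class $-K_{\widetilde Z}$. It is relatively minimal, and $G$ permutes its fibers. The edges of $Q(1,0)$ have lattice length one in $\widetilde M$, so the $\widetilde D_i$ are sections. Let $\iota$ be fiberwise inversion with zero section $\widetilde D_2$. It is an automorphism by relative minimality, and it commutes with $G$ because $G$ preserves $\widetilde D_2$.

The fiber $s_0=0$ consists of the disjoint curves $\Theta_+$ and $\Theta_-$, and the two curves $\chi^{(1/2,0)}=\pm1$, each of which meets both $\Theta_+$ and $\Theta_-$. The zero section meets $\Theta_+$, so $\iota$ preserves $\Theta_+$, and therefore also $\Theta_-$. The fiber $s_1=0$ consists of $\Theta'_+$, $\Theta'_-$ and the irreducible curve $Y=1$. The zero section meets only the last of these, so $\iota$ preserves $\Theta'_+\cup\Theta'_-$. Thus $\iota$ descends to an automorphism of $Z$ that fixes $F$ and preserves $D_2$.

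If $\iota$ preserved the section $\widetilde D_3$, it would fix both $\widetilde D_2$ and $\widetilde D_3$ pointwise. These two curves meet, whereas the fixed locus of an involution of a smooth complex surface is smooth. So $D_3$ is moved.
\end{proof}

\subsection{Integrating the volume}

Let $W=\{(\lambda,\beta):|\beta|\le\lambda/4\}$. For $\gamma\in\{0,3\}$, define
\[
\Phi_\gamma(\lambda,\beta)=\int_0^\infty\kappa\bigl(Q(\lambda-\gamma m,\beta),m\bigr)\,dm .
\]
This function is continuous, homogeneous of degree three, and even in $\beta$.

\begin{proposition}\label{prop.spline}
For $n\ge2$, put $\lambda_n=q_n+\gamma(q_n-1)$ and $B_\pm=(\gamma+1)q_{n\pm1}-1$, and let $g$ be $2$ for $n$ even and $5$ for $n$ odd. There is a cubic form $\varphi$ with rational coefficients such that, for $(\lambda,\beta)\in W$ with $\beta\ne0$,
\[
\Phi_\gamma(\lambda,\beta)=\varphi(\lambda,|\beta|)+\sum_{n\ge3}c_n\bigl(3n\lambda-\lambda_n|\beta|\bigr)_+^3,
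\]
where
\[
c_n=\frac{4g}{3h_{n+1}B_+B_-(gB_++B_-)(B_++gB_-)}>0 .
\]
In particular, $\Phi_\gamma$ is not real analytic on any open sector adjacent to the ray $\beta=0$, $\lambda>0$.
\end{proposition}

\begin{proof}
We may assume that $\beta<0$. Put $L=[\lambda,\beta,0]$ and $B=[\gamma,0,-1]$. The class $B$ is effective, and $\Phi_\gamma=\frac12\int_0^\infty\vol(L-mB)\,dm$. Note that $C_n+(q_n-1)B=[\lambda_n,-3n,0]$. The ratios $3n/\lambda_n$ for $n\ge2$ decrease to zero, starting from a value in $[\frac14,1]$.

Suppose that $(\lambda,\beta)$ lies in the sector spanned by $(\lambda_n,-3n)$ and $(\lambda_{n+1},-3n-3)$, where $n\ge2$. Then $L$ is nef, and for some $m_0\ge0$ the class $L-m_0B$ is a nonnegative combination of $C_n$ and $C_{n+1}$. By Proposition \ref{prop.curves} and \eqref{eq.products}, this class is not big. So $x=L-mB$ has volume zero for $m\ge m_0$. For $0\le m\le m_0$, the class $x$ is a convex combination of $L$ and $L-m_0B$. The negative part of its Zariski decomposition is therefore supported on the curves $C_n$ and $C_{n+1}$. The classes $N=gC_{n+1}+C_{n-1}$, $C_n$ and $C_{n+1}$ form an orthogonal basis, with $N^2=h_{n+1}(g^2-1)$. Hence
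\[
\vol(x)=\frac{(x\cdot N)^2}{N^2}+\frac{(x\cdot C_n)_+^2}{C_n^2}+\frac{(x\cdot C_{n+1})_+^2}{C_{n+1}^2}\qquad(0\le m\le m_0).
\]
Each of the three products is a decreasing linear function of $m$ with a zero in $[0,m_0]$, and $x\cdot N$ vanishes at $m_0$. Integrating gives
\[
6\Phi_\gamma=\sum_{v\in\{N,\,C_n,\,C_{n+1}\}}\frac{(L\cdot v)^3}{v^2\,(B\cdot v)},
\]
which is a cubic form in $(\lambda,\beta)$ with rational coefficients.

Now let $n\ge3$. On the preceding sector, the same formula holds with the orthogonal basis $C_{n+1}+gC_{n-1}$, $C_{n-1}$, $C_n$. Put $A_\pm=L\cdot C_{n\pm1}$, and note that $B_\pm=B\cdot C_{n\pm1}$. The difference of the two cubic forms, multiplied by $6h_{n+1}$, is
\begin{multline*}
\frac{(gA_++A_-)^3}{(g^2-1)(gB_++B_-)}-\frac{A_+^3}{B_+}-\frac{(A_++gA_-)^3}{(g^2-1)(B_++gB_-)}+\frac{A_-^3}{B_-}\\
=\frac{g\,(A_-B_+-A_+B_-)^3}{B_+B_-(gB_++B_-)(B_++gB_-)}.
\end{multline*}
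(The left side is the partial fraction expansion of the right side in $B_+$.) Since $A_-B_+-A_+B_-=2(3n\lambda+\lambda_n\beta)$, the formula follows. The last assertion holds because the third derivative in $\beta$ jumps along every ray $|\beta|=3n\lambda/\lambda_n$.
\end{proof}

\begin{proposition}\label{prop.pi}
Let $\xi=3\lambda+\beta$. The number $\Omega=\int_W(1-\xi)_+\,\Phi_0\,d\lambda\,d\beta$ satisfies
\[
720\,\Omega\in-\frac{5\pi^2}{1296}+\QQ\sqrt3\,\pi+\QQ .
\]
In particular, $\Omega$ is transcendental.
\end{proposition}

\begin{proof}
By homogeneity, $720\,\Omega=\int_W\Phi_0e^{-\xi}$. We integrate the series of Proposition \ref{prop.spline} term by term. The integral of $e^{-\xi}$ times a rational polynomial over a rational subsector of $W$ is rational, so we may discard $\varphi$ and the terms with $n\le8$. Put $c_{-n}=c_n$. What remains is a sum over $|n|\ge9$, in which the $n$th term is supported on the sector spanned by $(1,0)$ and $(q_n,-3n)$. Its integral is
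\[
\frac{6\,c_n(3n)^4}{\xi(1,0)^4\,\xi(q_n,-3n)}=\frac{2c_nn^4}{q_n-n}.
\]
Averaging the terms $n$ and $-n$, we get $720\,\Omega\in\QQ+\sum_{|n|\ge9}r_n$, where $r_n=2c_nn^4q_n/(q_n^2-n^2)$.

For even $n$ we have $B_\pm=\frac32n(n\pm2)$, which gives
\[
r_n=\frac{256}{81\,(n^2-4)(9n^2-4)^2}.
\]
For odd $n$ we have $B_\pm=\frac12(3n^2\pm6n+1)$. With $\Gamma=(9n^2-1)(n^2-1)$, this gives
\[
r_n=\frac{320\,n^4(3n^2-1)}{27\,\Gamma^2(\Gamma-20n^2)}
=\frac{4(3n^2-1)}{135}\left(\frac1{\Gamma-20n^2}-\frac1\Gamma-\frac{20n^2}{\Gamma^2}\right).
\]
The first of these three summands telescopes to a rational number, because $(3n^2-1)/(\Gamma-20n^2)=\psi(n-1)-\psi(n+1)$ for $\psi(y)=y/(6y^2-4)$.

Expand the rest in partial fractions. The poles $\alpha$ have order at most two. They are $\pm2,\pm\frac23$ in the even case and $\pm1,\pm\frac13$ in the odd case. By the partial fraction series for the cotangent, the symmetric sum of $1/(n-\alpha)$ over the relevant parity class lies in $\QQ+\QQ\sqrt3\,\pi$. The double poles are as follows.
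\[
\begin{array}{c|c|c|c}
\text{parity of }n&\alpha&\text{coefficient of }(n-\alpha)^{-2}&\sum(n-\alpha)^{-2}\bmod\QQ\\ \hline
\text{even}&\pm2/3&-1/162&\pi^2/3\\
\text{odd}&\pm1/3&1/648&\pi^2/3\\
\text{odd}&\pm1&-1/216&\pi^2/12
\end{array}
\]
They contribute $2\pi^2\bigl(-\frac1{486}+\frac1{1944}-\frac1{2592}\bigr)=-\frac{5\pi^2}{1296}$. Thus $\Omega$ is a nonconstant polynomial in $\pi$ with algebraic coefficients, and Lindemann's theorem applies.
\end{proof}

\section{The $F$-signature as the characteristic tends to infinity}

We first recall the definitions, referring to \cite{BST1,BST2} for details. Let $A$ be a finitely generated positively graded domain of dimension $d$ with $A_0=\FF_p$, and let $\m$ be its homogeneous maximal ideal. Let $I_e(A)$ be the ideal of elements $x$ with $\phi(F^e_*x)\in\m$ for all $\phi\in\Hom_A(F^e_*A,A)$. For a nonzero ideal $\fb$, put $a_e(A,\fb)=\dim_{\FF_p}A/(I_e(A):\fb)$. Then
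\[
s(A,\fb^t)=\lim_{e\to\infty}a_e\bigl(A,\fb^{\lceil tp^e\rceil}\bigr)/p^{ed},
\]
and $s(A)$ is the value at $t=0$. Using the exponent $\lceil t(p^e-1)\rceil$ gives the same limit. These functions are nonincreasing in $t$. So, to prove that they converge uniformly to a continuous function of bounded support as $p\to\infty$, it suffices to compute their limit along every convergent sequence of parameters of the form $j_p/p$.

We will use the triangle $\Delta=\{(a,b):3a\ge-1,\ 3b\ge-1,\ 3a+3b\le1\}$, which is the standard triangle translated to have barycenter $0$. Comparing vertices shows that $\frac37\Delta\subseteq Q(1,0)\subseteq\pm\frac94\Delta$ for either sign. Also $Q(\lambda-2|\beta|,0)\subseteq Q(\lambda,\beta)\subseteq Q(\lambda+2|\beta|,0)$. Hence
\[
\tfrac3{14}\lambda\Delta\subseteq Q(\lambda,\beta)\subseteq\pm4\lambda\Delta\qquad\text{for }(\lambda,\beta)\in W.\tag{$*$}
\]

\subsection{An ideal of a polynomial ring}

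\begin{setup}\label{setup.ideal}
Put $K=249/50$. Let $P$ be the set of $(\alpha_1,\alpha_2,\alpha_3,y)\in\RR^4_{\ge0}$ with
\begin{align*}
8\alpha_1+5\alpha_2+14\alpha_3+12y&\ge9K+24,&2\alpha_1+17\alpha_2+8\alpha_3&\ge9K,\\
14\alpha_1+5\alpha_2+8\alpha_3+6y&\ge9K+12,&4\alpha_1+3\alpha_2+2\alpha_3+2y&\ge3K+4.
\end{align*}
By Gordan's lemma, there is an integer $r\geq 1$ such that, for every $j\ge1$, each lattice point of $jrP$ is a sum of $j$ lattice points of $rP$. Let $R=\ZZ[x_1,x_2,x_3,w]$, and let
\[
\fb=(x_1^3+x_2^3+x_3^3)^r\cdot\bigl\langle x^{3\alpha}w^{3y}:(\alpha,y)\in rP\cap\ZZ^4\bigr\rangle .
\]
\end{setup}

If $k=\alpha_1+\alpha_2+\alpha_3$, then the four inequalities for $tP$ say exactly that
\begin{equation}\label{eq.P}
(\alpha_1-\tfrac k3,\ \alpha_2-\tfrac k3)\in Q(\lambda,\beta),\quad\text{where }\beta=y-2t\text{ and }\lambda=3(k-Kt)+2\beta .
\end{equation}
For $t=0$ we take this description, together with $(\alpha,y)\ge0$, as the meaning of $tP$.

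\begin{theorem}\label{thm.ideal}
In the context of Setup \ref{setup.ideal}, the functions $t\mapsto s(R_p,\fb^{t/3r})$ converge uniformly to a function $S(t)$. It is not a polynomial on any open interval with endpoint $t=\frac12$.
\end{theorem}

\begin{proof}
By duality, $a_e(R_p,\fb^j)$ is the dimension of the image of $\fb^j$ in $R_p/\m^{[p^e]}$. If $\fb$ has $n$ generators and $q$ is a power of $p$, then $(\fb^j)^{[q]}\subseteq\fb^{jq}\subseteq(\fb^{(j-n)_+})^{[q]}$. Flatness of Frobenius then gives
\[
a_1(R_p,\fb^j)/p^4\le s(R_p,\fb^{j/p})\le a_1(R_p,\fb^{(j-n)_+})/p^4 .
\]
So it suffices to find the limit of $a_1(R_p,\fb^j)/p^4$ when $\tau=jr$ satisfies $3\tau/p\to t$.

Over the polynomial ring in $x_1^3,x_2^3,x_3^3,w^3$, the module $R_p/\m^{[p]}$ is a direct sum of $81$ quotients by powers of these four variables. In each of them, the socle has exponents $o_1,\dots,o_4$ with $p/3-1\le o_i\le(p-1)/3$. Fix one summand, and grade it by the degree $k$ in the $x_i^3$ and the degree $y\le o_4$ in $w^3$. An element of bidegree $(k+\tau,y)$ is zero exactly when it pairs to zero with all monomials in the $x_i^3$ of degree $m=o_1+o_2+o_3-\tau-k$. Since $m+\tau<p$, Lemma \ref{lem.rank} applies when $m\ge0$. It shows that the image of $\fb^j$ in this bidegree has dimension $\#S'-\kappa_p(S',m)$. Here $S'$ is the set of lattice points of $\tau P\cap\prod[0,o_i]$ with the given $k$ and $y$, in the coordinates $(\alpha_1,\alpha_2)$.

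Rescale by $p/3$ and sum over $k$ and $y$. Lemma \ref{lem.volume} and dominated convergence give the limit
\[
S(t)=\iint_{0\le y\le1,\ 0\le k\le3-t}\bigl(|\Pi|-\kappa(\Pi,m)\bigr)\,dk\,dy,\qquad m=3-t-k,
\]
where $\Pi$ is the slice of $tP\cap[0,1]^4$ with the given $k$ and $y$. This function is continuous and has bounded support, so the convergence is uniform.

Now suppose that $|t-\frac12|\le10^{-4}$. Put $\mu=3-(K+1)t$ and $\nu=1-2t$, so that $0.0094\le\mu\le0.0106$ and $|\nu|\le0.0002$. In the notation of \eqref{eq.P}, we have $\lambda=3\mu+2\beta-3m$, and the condition $y\le1$ reads $\beta\le\nu$. If $Q(\lambda,\beta)$ is nonempty, then $\lambda\ge0$. Together with $m\ge0$ and $\beta\le\nu$, this forces $\lambda<0.033$, $|\beta|<0.016$ and $m<0.011$. So $y>0$, $2.48<k<2.51$ and $Q(\lambda,\beta)\subseteq\pm0.15\Delta$. It follows that \eqref{eq.P} implies $0<\alpha_i<1$, and $\Pi$ is a translate of $Q(\lambda,\beta)$. Changing variables to $(m,\beta)$ and using homogeneity, we obtain
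\[
S(t)=V(t)-\mu^4\int_{-\infty}^{\nu/\mu}\Phi_3(3+2\beta,\beta)\,d\beta .
\]
Here $V(t)=\iint|\Pi|$ is the volume of a polytope whose facets are translated linearly with $t$, so it is piecewise polynomial. The ratio $\nu/\mu$ has a simple zero at $t=\frac12$. If $S$ were a polynomial on an interval with endpoint $\frac12$, then $\Phi_3(3+2\beta,\beta)$ would be analytic on an interval with endpoint $0$. This contradicts Proposition \ref{prop.spline}.
\end{proof}

\subsection{Hypersurfaces in toric rings}

\begin{setup}\label{setup.toric}
Let $M$ be a lattice of rank $d$, and let $\omega\in M$. Let $C\subseteq M\otimes\RR$ be a pointed cone, defined by the nonnegativity of finitely many linear forms that are integral on $M$ and equal to $1$ at $\omega$. Put $A=\ZZ[C\cap M]$. The interior lattice points of $C$ form the set $\omega+(C\cap M)$, so $A$ is normal and Gorenstein. Fix a positive grading of $A$ by a linear form on $M$, and a homogeneous element $f$ of positive degree that is nonzero modulo every prime.
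\end{setup}

\begin{lemma}\label{lem.levelone}
In the context of Setup \ref{setup.toric}, the number $a_1(A_p,f^j)$ is the rank over $\FF_p$ of the matrix
\[
\bigl(\text{coefficient of }\chi^{(p-1)\omega}\text{ in }f^j\chi^{x+x'}\bigr)_{x,x'\in C\cap M}.
\]
Moreover, $s(A_p,f^{j/p})=a_1(A_p,f^j)/p^d+O(1/p)$, uniformly in $j$.
\end{lemma}

\begin{proof}
The $F_*A_p$-module $\Hom(F_*A_p,A_p)$ is generated by the map that sends $F_*\chi^x$ to $\chi^{(x-(p-1)\omega)/p}$ if this exponent lies in $M$, and to zero otherwise. Modulo $\m$, this map extracts the coefficient of $\chi^{(p-1)\omega}$. The first assertion follows.

For a finitely generated $A_p$-module $N$, let $\overline N$ be its quotient by the submodule of elements $x$ with $\phi(F_*x)\in\m$ for all $\phi\in\Hom(F_*N,A_p)$. This defines an additive functor, and $\m^{[p]}\overline N=0$. Put $\rho(N,g)=\dim_{\FF_p}g\overline N$ for $g\in A_p$. Then $a_{e+1}(A_p,f^{jp^e})=\rho(F^e_*A_p,f^j)$.

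The module $F^e_*A_p$ is a direct sum of $p^{ed}$ modules, each spanned by the lattice points of a real translate of $C$. Up to translation, only finitely many such sets of lattice points exist. Hence there is a monomial $c$, independent of $p$ and $e$, such that each summand is isomorphic to an ideal $N$ that contains $c$ and has a bounded number of generators. Multiplication by $c$ on either of $N$ and $A_p$ factors through the other, so
\[
\rho(N,cg)\le\rho(A_p,g)\qquad\text{and}\qquad\rho(A_p,cg)\le\rho(N,g).
\]
On the other hand, $\rho(N,g)-\rho(N,cg)$ is at most the dimension of the kernel of $c$ on $\overline N$. This equals $\dim\overline N/c\overline N\le\dim N/(c,\m^{[p]})N$, which is $O(p^{d-1})$ by counting lattice points. The same holds for $A_p$. Therefore $\rho(N,f^j)=a_1(A_p,f^j)+O(p^{d-1})$, uniformly in $N$ and $j$. Sum over the summands and let $e\to\infty$.
\end{proof}

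For regular rings, the splitting numbers of $uv-f$ were expressed through those of the powers of $f$ in \cite{AK}. We need the same fact for $A$.

\begin{lemma}\label{lem.uv}
In the context of Setup \ref{setup.toric}, if $R=A[u,v]/(uv-f)$, then
\[
s(R_p)=2\int_0^1s(A_p,f^t)\,dt .
\]
\end{lemma}

\begin{proof}
Put $q=p^e$. In a Gorenstein local ring, $I_e=(J^{[q]}:z^q)$, where $J$ is any parameter ideal and $z$ generates the socle modulo $J$ \cite{HL}. Applying this to $A_p[u,v]$, with parameters that include $u,v$ and then with parameters that include $uv-f$, shows that $a_e(R_p,1)$ is the rank of multiplication by $(uv-f)^{q-1}$ on
\[
A_p/I_e(A_p)\otimes\FF_p[u,v]/(u^q,v^q).
\]
The Jordan blocks of $f$ on the first factor have sizes $l\le q$. The Jordan blocks of $uv$ on the second have sizes $l'=1,\dots,q-1$, twice each, and $l'=q$, once. On $\FF_p[x,y]/(x^l,y^{l'})$, the image of $(y-x)^{q-1}=\sum x^iy^{q-1-i}$ is killed by $y-x$. It is therefore spanned by the elements $x^n(y-x)^{q-1}$, and these are nonzero exactly when $n<l+l'-q$. Summing over $l'$, a block of size $l$ contributes $l+2\sum_{i<l}i=\sum_{|j|<q}(l-|j|)_+$. Hence
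\[
a_e(R_p,1)=\sum_{|j|<q}a_e(A_p,f^{|j|}).
\]
Divide by $q^{d+1}$ and apply dominated convergence.
\end{proof}

We now choose the cones. The point of the construction is that, in every block of the matrix of Lemma \ref{lem.levelone}, either the rows or the columns are indexed by a triangle.

\begin{setup}\label{setup.cone}
Put $\sigma=\frac1{20}$, $\xi_1=\xi=3\lambda+\beta$ and $\xi_2=3\lambda-\beta$. Fix $l\in\{0,1,2\}$. For $1\le i\le l$, fix rational numbers $\varepsilon_i$ and $\delta_i$ with $0\le\sigma\varepsilon_i<\delta_i\le\sigma$. In $\RR^{5+l}$, with coordinates $(a,b;k,\lambda,\beta,z_1,\dots,z_l)$, let $C$ be the cone defined by
\[
k\ge0,\qquad(a,b)\in k\Delta\cap Q(\lambda,\beta),\qquad(\lambda,\beta)\in W,\qquad0\le z_i\le\xi_i .
\]
Set
\[
\omega=(0,0;\sigma,1,0,\delta_1,\dots,\delta_l),\qquad\theta=(-\tfrac13,-\tfrac13;1,3,0,\varepsilon_1,\dots,\varepsilon_l),
\]
and let $\bar\omega,\bar\theta$ be their last $3+l$ coordinates. Scale the linear forms defining $C$ so that they equal $1$ at $\omega$. They are then integral on the lattice $\ZZ^2$ of the coordinates $(a,b)$. So we may fix an integer $n_0\ge1$ such that they are integral on
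\[
M=\ZZ^2\oplus M',\qquad\text{where }M'=\ZZ\bar\omega+n_0\ZZ^{3+l}.
\]
Fix $r\ge1$ with $r\theta\in M$, and put
\[
A=\ZZ[C\cap M],\qquad f=\chi^{r\theta}(1+X+Y)^r .
\]
We have $f\in A$ because $\Delta\subseteq Q(3,0)$. Grading by a multiple of $k+\lambda$ puts us in Setup \ref{setup.toric}.
\end{setup}

For $0\le t\le\sigma$, put $W_t=\{(\lambda,\beta)\in W:\lambda\le\frac12(1-3t)\}$ and
\[
H(\lambda,\beta,t)=\int_0^{\sigma-t}\bigl(|\Pi|-\kappa(\Pi,m)\bigr)\,dm,
\quad
\Pi=Q(\lambda,\beta)\cap(\sigma-t-m)\Delta\cap-(m+t)\Delta .
\]
These do not depend on any of the choices in Setup \ref{setup.cone}.

\begin{proposition}\label{prop.limit}
In the context of Setup \ref{setup.cone}, the functions $t\mapsto s(A_p,f^{t/r})$ converge uniformly. The limit $S(t)$ is zero for $t\ge\sigma$, and for $t\le\sigma$ it is
\[
S(t)=\frac2{\covol M'}\int_{W_t}H(\lambda,\beta,t)\prod_{i=1}^l\min\{\xi_i,\ \delta_i-\varepsilon_it\}\,d\lambda\,d\beta .
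\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem.levelone}, it suffices to find the limit of $a_1(A_p,f^j)/p^d$ when $\tau=jr$ satisfies $\tau/p\to t$. The matrix in that lemma is a direct sum of blocks. They are indexed by the pairs $w=(k,\lambda,\beta,z)$ and $w'=(k',\lambda',\beta',z')$ in $M'$ with $w+w'=(p-1)\bar\omega-\tau\bar\theta$, that is, with
\begin{gather*}
k+k'=(p-1)\sigma-\tau,\qquad\lambda+\lambda'=p-1-3\tau,\\
\beta+\beta'=0,\qquad z_i+z_i'=(p-1)\delta_i-\tau\varepsilon_i .
\end{gather*}
The rows and columns of a block are the lattice points of $C$ over $w$ and over $w'$. Exchanging $w$ and $w'$ transposes the block, and the blocks with $\lambda=\lambda'$ have total rank $O(p^{d-1})$. So we may count the blocks with $\lambda<\lambda'$ twice.

Such a block is empty unless $k,k'\ge0$, $(\lambda,\beta)\in W$, $0\le z_i\le\xi_i(\lambda,\beta)$ and $z_i'\ge0$. Assume these conditions. Then $\tau$, $k'$ and $z_i'$ are at most $(p-1)\sigma$, and $\lambda'\ge\frac{17}{40}(p-1)$. It follows that $(\lambda',\beta')\in W$ and $z_i'\le\xi_i(\lambda',\beta')$. By $(*)$ we also have $k'\Delta\subseteq Q(\lambda',\beta')$. So the columns are all the lattice points of $k'\Delta$. These are the lattice points of the lattice triangle $m\Delta$, where $m=3\lfloor k'/3\rfloor$. In the coordinates $(a,b)$, the Newton polygon of $f^j$ is $\tau\Delta$, and $m+\tau<p$. By Lemma \ref{lem.rank}, the block has rank $\#S'-\kappa_p(S',m)$, where
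\[
S'=\ZZ^2\cap Q(\lambda,\beta)\cap k\Delta\cap-(m+\tau)\Delta .
\]
Divide by $p^d$, and regard the sum over $w/p\in\frac1pM'$ as the integral of a step function. These step functions are uniformly bounded and have uniformly bounded support. By Lemma \ref{lem.volume} they converge away from finitely many hyperplanes. Dominated convergence now gives the formula, after we integrate out the $z_i$ and substitute $k=\sigma-t-m$. The limit is continuous, so the convergence is uniform.
\end{proof}

We cannot evaluate $\kappa(\Pi,m)$ when the two triangles cut into $Q(\lambda,\beta)$. The parameters $\delta_i$ let us separate those contributions from the one computed in Section 2.

\begin{theorem}\label{thm.transcendental}
For each rational $\delta$ with $0<\delta\le\frac1{80}$, choose $A$ and $f$ as in Setup \ref{setup.cone} with $l=1$, $\varepsilon_1=0$ and $\delta_1=\delta$, and put $R=A[u,v]/(uv-f)$. Then $\Spec(R\otimes\CC)$ has dimension seven and has Gorenstein canonical singularities, and $\lim_{p\to\infty}s(R_p)$ exists. This limit is transcendental for all but at most two values of $\delta$.
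\end{theorem}

\begin{proof}
By Lemma \ref{lem.uv} and Proposition \ref{prop.limit}, $s(R_p)$ converges to $\frac2r\int_0^\sigma S(t)\,dt$. This is a positive rational multiple of
\[
I(\delta)=\int_0^\sigma\!\!\int_{W_t}\min\{\xi,\delta\}\,H\,d\lambda\,d\beta\,dt .
\]
The limit is positive, since $S$ is continuous and $S(0)$ is the $F$-signature of a normal toric ring, which is positive and independent of $p$. A local ring with positive $F$-signature is strongly $F$-regular \cite{AL}, so the graded ring $R_p$ is strongly $F$-regular for $p\gg0$. A variety whose reductions are $F$-rational for $p\gg0$ has rational singularities \cite{Smith}. Finally, $R\otimes\CC$ is a hypersurface in an eight-dimensional Gorenstein ring, and rational Gorenstein singularities are canonical \cite[Corollary 5.24]{KM}.

Write $\min\{\xi,\delta\}=\delta-(\delta-\xi)_+$. The first term contributes $U\delta$ to $I(\delta)$, where $U$ is a real number independent of $\delta$. On the support of the second term we have $\lambda\le\frac4{11}\delta$. There $4\lambda<\sigma/2$, and the condition defining $W_t$ holds for all $t\le\sigma$. The part of the second term that comes from $|\Pi|$ is the volume of a rational polytope, so it is rational.

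It remains to treat the part that comes from $\kappa$. Write $Q=Q(\lambda,\beta)$ and $y=m+t$. By $(*)$ we have $Q\subseteq\pm4\lambda\Delta$. The multiplicity of a nonzero polynomial is at most its degree, so $\kappa(\Pi,m)\le\kappa(Q,m)=0$ for $m>4\lambda$. Moreover, $\Pi=Q\cap-y\Delta$ for $y\le\sigma/2$, and $\Pi=Q\cap(\sigma-y)\Delta$ for $y\ge\sigma/2$. Splitting the integral over $m\le y\le\sigma$ at $\sigma/2$, we get
\[
\int_0^\sigma\!\!\int_0^{\sigma-t}\kappa(\Pi,m)\,dm\,dt=\sigma\,\Phi_0(\lambda,\beta)-\Psi(\lambda,\beta),
\]
where
\begin{align*}
\Psi=\int_0^\infty\Bigl(m\,\kappa(Q,m)&+\int_m^\infty\bigl(\kappa(Q,m)-\kappa(Q\cap-y\Delta,m)\bigr)\,dy\\
&+\int_0^\infty\bigl(\kappa(Q,m)-\kappa(Q\cap k\Delta,m)\bigr)\,dk\Bigr)\,dm .
\end{align*}
The function $\Psi$ does not depend on $\delta$, and it is homogeneous of degree four in $(\lambda,\beta)$. With $\Omega'=\int_W(1-\xi)_+\Psi$, homogeneity therefore gives
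\[
I(\delta)\in U\delta+\sigma\,\Omega\,\delta^6-\Omega'\delta^7+\QQ .
\]
For three distinct positive values of $\delta$, the vectors $(\delta,\delta^6,\delta^7)$ are linearly independent, by Descartes' rule of signs. If $I(\delta)$ were algebraic for three rational values of $\delta$, then solving the linear system would show that $\Omega$ is algebraic. This contradicts Proposition \ref{prop.pi}.
\end{proof}

\begin{theorem}\label{thm.principal}
Put $\delta=10^{-3}$. Consider the two pairs $(A,f)$ of Setup \ref{setup.cone} given by $l=0$, and by
\[
l=2,\qquad(\delta_1,\varepsilon_1)=(\delta,0),\qquad(\delta_2,\varepsilon_2)=\bigl(\delta(1+\tfrac\sigma2),\,\delta\bigr).
\]
For at least one of them, the limit $F$-signature function is not piecewise polynomial.
\end{theorem}

\begin{proof}
Suppose that both are piecewise polynomial. For $y_1,y_2>0$, put
\[
\vartheta_{y_1,y_2}=y_1y_2-\min\{\xi_1,y_1\}\min\{\xi_2,y_2\},\qquad J(y_1,y_2)=\int_W\vartheta_{y_1,y_2}\,\Phi_0\,d\lambda\,d\beta .
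\]
Let $\frac\sigma4<t<\frac{3\sigma}4$, and put $y(t)=\delta(1+\frac\sigma2-t)$. On $W$, the function $\vartheta_{\delta,y(t)}$ vanishes for $\lambda\ge\delta$. By Proposition \ref{prop.limit}, our assumption implies that $\int_{W\cap\{\lambda\le\delta\}}\vartheta_{\delta,y(t)}H$ is a piecewise polynomial function of $t$.

For $\lambda\le\delta$ we have $8\lambda<\sigma/4$. So $(*)$ shows that $\Pi=Q(\lambda,\beta)$ whenever $m\le4\lambda$, while $\kappa(Q(\lambda,\beta),m)=0$ for larger $m$. Hence $H=\int_0^{\sigma-t}|\Pi|\,dm-\Phi_0$. The area term contributes a difference of volumes of two polytopes whose facets are translated linearly with $t$, and this is piecewise polynomial. Therefore $J(\delta,y(t))$ is piecewise polynomial near $t=\sigma/2$, where $y(t)=\delta$.

Since $J$ is homogeneous, it is then real analytic on a sector $1<y_2/y_1<1+\eta$ for some $\eta>0$. Differentiating in the sense of distributions gives
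\[
\frac{\partial^4J}{\partial y_1^2\,\partial y_2^2}=-\frac16\,\Phi_0\Bigl(\frac{y_1+y_2}6,\ \frac{y_1-y_2}2\Bigr).
\]
So $\Phi_0$ is analytic on a sector adjacent to $\beta=0$, contrary to Proposition \ref{prop.spline}.
\end{proof}

We end with three questions that these examples leave open.

\begin{question}
Is there a polynomial $f\in\ZZ[x_1,\dots,x_n]$ whose limit $F$-signature function is not piecewise polynomial? Is there a hypersurface singularity with transcendental limit $F$-signature?
\end{question}

\begin{question}
Can the limit $F$-signature of a three-dimensional klt singularity be irrational?
\end{question}

\begin{question}
Does the limit $F$-signature exist for every klt singularity over a number field, and can it always be computed from volumes in characteristic zero?
\end{question}

\end{document}
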